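# Least-level factorization by merging sorted reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggian and Guerrieri proved least-level factorization for the bang calculus using several forms of parallel reduction, and transferred it to call-by-name and call-by-value by translation. We give a proof in three short lemmas that uses no parallel reduction, residuals or step counting, and assumes no standardization or factorization theorem. We show directly that every reduction can be replaced by one whose levels never decrease. Such a reduction is already factorized. The same proof covers call-by-name, call-by-value and non-deterministic choice. We also derive the normalization and transfer theorems.

## 1. The theorem and its history

### Definitions

The terms of the bang calculus [EG, GM] are

$$t ::= x \mid \lambda x.t \mid t\,t \mid {!t} \mid \mathbf o(t_1,\dots,t_n),$$

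where $\mathbf o$ ranges over a possibly empty set of operators. Terms are taken up to renaming, and bound variables are always chosen fresh. A term $!t$ is a *box*. Reduction $\to$ is the closure under all contexts of the rule

$$(\beta_!)\qquad (\lambda x.p)\,{!q}\ \mapsto\ p\{q/x\}.$$

The *level* of a position is the number of boxes and operators strictly above it. We write $t\to_k s$ for a step that contracts a redex at level $k$.

Let $\mathcal R$ be a set of terms containing all redexes of $\to$. It may also contain the redexes of other rules. The *least level* $\mu(t)\in\mathbb N\cup\{\infty\}$ is the smallest level at which a member of $\mathcal R$ occurs in $t$.

Every step $t\to_k s$ has $k\ge\mu(t)$. The step is *least-level*, written $\to_{\rm ll}$, if $k=\mu(t)$. It is *internal*, written $\to_{\rm int}$, if $k>\mu(t)$.

**Main Theorem (least-level factorization).** *Suppose that*

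$$t\to_k s\ \text{ and }\ \mu(t)<k\quad\text{imply}\quad\mu(s)<k. \tag{P}$$

*Then $t\to^* s$ implies $t\to_{\rm ll}^*\cdot\to_{\rm int}^* s$.*

Faggian and Guerrieri [FG, §6.1] prove this when $\mathcal R$ is the set of redexes of $\beta_!$ and of an arbitrary further rule $\rho$. They assume that the combined reduction has a "good least-level": no step decreases $\mu$, and internal steps preserve $\mu$. The second condition alone implies (P), so the statement above contains theirs.

### Previous proofs

The proof in [FG] is the simplest direct proof I know of in the literature. It adapts the proof of Accattoli, Faggian and Guerrieri for pure call-by-name [AFG], which refines Takahashi's method [Ta]. It uses:

- four parallel reductions: plain, internal, indexed by level, and indexed by a step count;
- a quantitative substitution lemma;
- merge and split lemmas, each in two forms;
- an abstract factorization theorem based on Hindley's postponement lemma.

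The call-by-name (CbN) and call-by-value (CbV) results then require translations that preserve levels and normal forms.

There are also two indirect routes.

- One can first prove surface factorization, which moves the level-0 steps to the front (Simpson [Si]), and then iterate it in the manner of Mitschke [Mi]. Terui [Te] and Accattoli [Ac] treat reduction by levels this way in related calculi. For a bang calculus with explicit substitutions, surface factorization is proved in [AGK].
- One can first prove standardization and then deduce factorization, as noted in [AFG]. Standardization has short inductive proofs due to Xi [Xi], Loader [Lo] and Kashima [Ka], building on Plotkin [Pl]. For a modal calculus subsuming CbN and CbV, see [EPU].

### What is new

Call a reduction *sorted* if the levels of its steps never decrease. Write $t\rightsquigarrow s$ if there is a sorted reduction, possibly empty, from $t$ to $s$.

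**Sorting Theorem.** *If $t\to^*s$, then $t\rightsquigarrow s$.*

I do not claim this statement as new, since it can be obtained by iterating surface factorization. The contribution is a direct proof of it, and hence of the Main Theorem. The proof rests on two observations.

1. Sorted reductions satisfy a recursive characterization (Lemma 1), because sorted lists can be merged. It has the shape of Kashima's inductive definition of standard reduction. The substitute-and-append argument of Xi, Loader and Kashima (Lemmas 2 and 3) therefore applies to sorted reductions themselves. This removes the intermediate theorem that both indirect routes need.
2. Under (P), a sorted reduction is already factorized. So least-level reduction, which is stable under neither substitution nor contexts, never enters an induction on terms.

Section 2 is the complete proof of the Main Theorem. The later sections recover the accompanying theorems of [FG].

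## 2. The proof

Write every term as $f(t_1,\dots,t_n)$, where $f$ is a variable (with $n=0$), $\lambda x$, application, $!$ or an operator.

Root steps have level 0, and a sorted reduction remains sorted when level-0 steps are put in front of it. We also use three facts.

- **(F1)** A level-0 step still has level 0 when performed on either side of an application.
- **(F2)** If $t\to_0t'$, then $t\{u/x\}\to_0t'\{u/x\}$.
- **(F3)** A reduction of $t_i$ is sorted if and only if it is sorted when performed inside $f(t_1,\dots,t_n)$. Its levels there do not depend on the other arguments.

Facts (F1) and (F3) hold because $f$ adds a constant to all levels: 1 for boxes and operators, and 0 otherwise. Fact (F2) holds because the rule is closed under substitution, and substitution does not change the path from the root to the redex.

**Lemma 1.** *$t\rightsquigarrow f(s_1,\dots,s_n)$ if and only if $t\to_0^*f(t_1,\dots,t_n)$ for some terms $t_i$ with $t_i\rightsquigarrow s_i$.*

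*Proof.* ($\Rightarrow$) Cut the sorted reduction after its level-0 steps. No remaining step is at the root. So the term at the cut has the form $f(t_1,\dots,t_n)$, and each remaining step takes place in one argument. The steps in the $i$-th argument form a subsequence of a sorted sequence, so $t_i\rightsquigarrow s_i$ by (F3).

($\Leftarrow$) By (F3), the $n$ given reductions are sorted when performed inside $f$. They act on disjoint subterms, so they can be interleaved in any way without changing their levels. Merge them as sorted lists, and put the level-0 steps in front. ∎

**Lemma 2.** *If $t\rightsquigarrow s$ and $u\rightsquigarrow v$, then $t\{u/x\}\rightsquigarrow s\{v/x\}$.*

*Proof.* By induction on $s$. If $s=x$, then $t\to_0^*x$ by Lemma 1, so $t\{u/x\}\to_0^*u\rightsquigarrow v$ by (F2).

Otherwise $s=f(s_1,\dots,s_n)$ with $f\ne x$. Lemma 1 and (F2) give

$$t\{u/x\}\to_0^*f(t_1\{u/x\},\dots,t_n\{u/x\})\qquad\text{with } t_i\rightsquigarrow s_i.$$

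By induction $t_i\{u/x\}\rightsquigarrow s_i\{v/x\}$, and Lemma 1 concludes. ∎

**Lemma 3.** *If $t\rightsquigarrow s\to s'$, then $t\rightsquigarrow s'$.*

*Proof.* By induction on $s$. Suppose first that $s=f(s_1,\dots,s_n)$ and the step is $s_i\to s_i'$. Lemma 1 gives $t\to_0^*f(t_1,\dots,t_n)$ with $t_j\rightsquigarrow s_j$ for all $j$. By induction $t_i\rightsquigarrow s_i'$, and Lemma 1 concludes.

Otherwise the step is at the root, so $s=(\lambda x.p')\,{!q'}$ and $s'=p'\{q'/x\}$. Three uses of Lemma 1 give

$$t\to_0^*a\,b,\qquad a\to_0^*\lambda x.p,\qquad b\to_0^*{!q},\qquad p\rightsquigarrow p',\qquad q\rightsquigarrow q'.$$

By (F1) and Lemma 2,

$$t\to_0^*(\lambda x.p)\,{!q}\to_0p\{q/x\}\rightsquigarrow p'\{q'/x\}.\qquad∎$$

**Proof of the Sorting Theorem.** Start from $t\rightsquigarrow t$ and apply Lemma 3 once for each step. ∎

**Proof of the Main Theorem.** Take a sorted reduction from $t$ to $s$, and consider consecutive steps $a\to_kb\to_{k'}c$ in it. If the first is internal, (P) gives $\mu(b)<k\le k'$, so the second is internal too. Hence all least-level steps precede all internal steps. ∎

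The sorted reduction does not depend on $\mathcal R$. A single reduction therefore gives the factorization for every $\mathcal R$ satisfying (P).

## 3. Call-by-name, call-by-value and operator rules

The CbN and CbV calculi use the terms without boxes. A *value* is a variable or an abstraction. An occurrence of an abstraction is *applied* if it is the function part of an application. The rules and levels are those of [FG]:

| Calculus | Rule | Level of a position |
|---|---|---|
| CbN | $(\lambda x.p)\,q\mapsto p\{q/x\}$ | the number of operators strictly above it, plus the number of application arguments containing it |
| CbV | $(\lambda x.p)\,q\mapsto p\{q/x\}$, for $q$ a value | the number of operators and unapplied abstractions strictly above it |

In each of the three calculi we now also allow any set of *operator schemes*

$$\mathbf o(z_1,\dots,z_n)\mapsto r.$$

Here the $z_i$ are distinct variables that include all free variables of $r$, and they may be instantiated by arbitrary terms. Non-deterministic choice, the case study of [FG], consists of the schemes $\oplus(z_1,z_2)\mapsto z_1$ and $\oplus(z_1,z_2)\mapsto z_2$.

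**Theorem 4.** *The Sorting Theorem and the Main Theorem hold in the bang, CbN and CbV calculi, with any set of operator schemes.*

*Proof.* Section 2 depends on the calculus only through (F1)–(F3) and the root case of Lemma 3. We check each of these.

*Fact (F1)* holds in CbV. In CbN it holds for the function side, which is all we shall need.

*Fact (F2)* holds for the same reason as before, including for operator schemes. In CbV we require $u$ to be a value, both in (F2) and in Lemma 2.

*Fact (F3).* Each argument position of each $f$ adds a constant to all levels, except for the function side of a CbV application. There the shift is $-1$ if the term being reduced is an abstraction, and $0$ otherwise.

Abstractions reduce only to abstractions. So two consecutive steps have different shifts only when the first turns a non-abstraction into an abstraction. That step is at the root of the function part, so it has level 0 both alone and inside the application. The two steps are therefore in order in both readings. Since sortedness is a condition on consecutive steps, (F3) follows.

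*Root case for CbN and CbV.* Let $t\rightsquigarrow(\lambda x.p')\,q'$. Lemma 1 gives $t\to_0^*a\,b$ and $a\to_0^*\lambda x.p$, with $p\rightsquigarrow p'$ and $b\rightsquigarrow q'$.

- In CbN, put $q=b$.
- In CbV, Lemma 1($\Rightarrow$) gives $b\to_0^*q$, where $q$ has the same root symbol as $q'$ and so is a value. Lemma 1($\Leftarrow$) gives $q\rightsquigarrow q'$.

In both cases, (F1) and Lemma 2 give

$$t\to_0^*(\lambda x.p)\,q\to_0p\{q/x\}\rightsquigarrow p'\{q'/x\}.$$

*Root case for a scheme.* Let $t\rightsquigarrow\mathbf o(\vec s)\mapsto r\{\vec s/\vec z\}$. Lemma 1 gives terms $t_i\rightsquigarrow s_i$ with

$$t\to_0^*\mathbf o(\vec t\,)\to_0r\{\vec t/\vec z\}.$$

Finally, $r\{\vec t/\vec z\}\rightsquigarrow r\{\vec s/\vec z\}$ by induction on $r$, using Lemma 1($\Leftarrow$). ∎

## 4. Unconditional factorization and normalization

We now verify (P) for the sets $\mathcal R$ used in [FG, §4]. Below, "$\beta$-redex" refers to the $\beta$-rule of whichever calculus is under consideration.

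**Lemma 5.** *Let $\mathcal R$ consist of the $\beta$-redexes and all terms headed by an operator from a fixed set, which includes every operator that has a rule. Then (P) holds, and so does*

$$t\to s\quad\text{implies}\quad\mu(t)\le\mu(s). \tag{M}$$

*Proof.* Let $t\to_ks$ contract a redex at position $\pi$. In both terms, positions at or below $\pi$ have level at least $k$. All other positions have the same symbol and the same level in $t$ and $s$.

Whether a subterm belongs to $\mathcal R$ depends only on the symbols at its root and at those children of its root that have the same level as the root. So, for every $j<k$, the term $t$ has a member of $\mathcal R$ at level $j$ if and only if $s$ does. This gives (P). It also gives (M), because $\mu(t)\le k$. ∎

**Theorem 6.** *Consider the bang, CbN or CbV calculus with any operator schemes, and let $\mathcal R$ be the set of all its redexes.*

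1. *If $t\to^*s$, then $t\to_{\rm ll}^*\cdot\to_{\rm int}^*s$.*
2. *If $t\to^*u$ and $u$ is normal, then $t\to_{\rm ll}^*u$.*
3. *Suppose that each operator has at most one scheme, as holds in the pure calculi. If $t\to^*u$ and $u$ is normal, then every maximal least-level reduction from $t$ is finite and ends in $u$.*

*Proof.* Part 1 follows from Theorem 4 and Lemma 5. By (P), an internal step never ends in a normal form, so part 2 follows from part 1.

For part 3 we use the usual diamond argument [Ne], as [FG] does. Let $t\to_{\rm ll}s_1$ and $t\to_{\rm ll}s_2$ with $s_1\ne s_2$, and put $k=\mu(t)$. The two redexes are at distinct positions of level $k$. We show that $s_1\to_kw$ and $s_2\to_kw$ for some $w$.

If the redexes are disjoint, contract the remaining one on each side.

If they are nested, the outer one is not an operator redex, since the arguments of an operator have higher level. So it is a $\beta$-redex $(\lambda x.p)\,a$, with contractum $p\{q/x\}$. In all three calculi, every redex in $a$ has level greater than $k$. The inner step is therefore a step $p\to_0p'$. Let $w$ be $t$ with the outer redex replaced by $p'\{q/x\}$. One side reaches $w$ by contracting $(\lambda x.p')\,a$, and the other by (F2).

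By (M), $\mu(s_i)\ge k$, so both closing steps are least-level.

We now show by induction on $n$ that, for $u$ normal,

$$t\to_{\rm ll}^nu\ \text{ and }\ t\to_{\rm ll}s\quad\text{imply}\quad n\ge1\ \text{ and }\ s\to_{\rm ll}^{n-1}u.$$

Since $t$ is not normal, $n\ge1$. Write $t\to_{\rm ll}s_1\to_{\rm ll}^{n-1}u$. If $s=s_1$ we are done. Otherwise take a common one-step least-level reduct $w$ of $s$ and $s_1$. By induction $w\to_{\rm ll}^{n-2}u$, so $s\to_{\rm ll}^{n-1}u$.

Together with part 2, this shows that all maximal least-level reductions from $t$ end in $u$ after the same number of steps. ∎

Theorem 6 contains the factorization and normalization theorems of [FG] for the three pure calculi. It also contains their factorization and completeness theorems for the three non-deterministic calculi.

In [FG] the non-deterministic results go through a modular test for adding a rule. That test uses the Main Theorem as a black box. We neither need it nor reprove it.

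## 5. The transfer theorem

No translation has been used so far. However, [FG, §5] also proves a conditional theorem for operator rules that need not be schemes: factorization and normalization pass from the bang calculus to CbN and CbV. Lemma 1 gives a short proof of this too, because it suffices to transfer the level-0 steps of a factorization.

In this section, operator rules are arbitrary relations $\mathbf o(\vec t\,)\mapsto r$, invariant under renaming. As in [FG, §4], every term $\mathbf o(\vec t\,)$ is a redex and $\mathcal R$ is the set of all redexes. Lemmas 1 and 5 remain valid, since their proofs do not inspect right-hand sides.

We use the translations of [FG], the second of which comes from [BKRV]. Put $\iota=\lambda x.x$.

- The CbN translation $t^{\sf n}$ boxes the argument of every application.
- The CbV translation $t^{\sf v}$ boxes every value that is not in function position, and applies $\iota$ to every non-value in function position.

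Their images lie respectively in the set $G_{\sf n}$ of terms $N$ and the set $G_{\sf v}$ of terms $M$ given by

$$N::=x\mid\lambda x.N\mid N\,{!N}\mid\mathbf o(\vec N),$$

$$M::={!U}\mid U\,M\mid(\iota M)\,M\mid\mathbf o(\vec M),\qquad U::=x\mid\lambda x.M.$$

Fix $\tau\in\{{\sf n},{\sf v}\}$. The *erasure* $|A|$ deletes every $!$ and every $\iota$ displayed in the grammar, so $|t^\tau|=t$.

The operator rules of the source calculus and the bang calculus must correspond. This is left implicit in [FG] and used in its simulation proofs. We state it as follows.

**(H)** An operator rule $r\mapsto r'$ of the source calculus gives an operator rule $r^\tau\mapsto r'^\tau$. An operator rule $A\mapsto B$ with $A\in G_\tau$ has $B\in G_\tau$ and gives an operator rule $|A|\mapsto|B|$.

We need three observations.

**(T1)** *$\mu(t)=\mu(t^\tau)$.*

An application of $t$ is a redex exactly when its translation is, and the same holds for operator terms. An inserted $\iota$ is never applied to a box. So the redexes of $t$ and $t^\tau$ correspond. Their levels agree, because the boxes above a redex are exactly those put on arguments (CbN) or on unapplied abstractions (CbV).

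**(T2)** *If $t\to_ks$, then $t^\tau$ reduces to $s^\tau$ in one or two steps of level $k$.*

Contract the corresponding redex. For an operator step, use (H). For a $\beta$-step, use the identities

$$(p\{q/x\})^{\sf n}=p^{\sf n}\{q^{\sf n}/x\},\qquad (p\{q/x\})^{\sf v}=p^{\sf v}\{U/x\}\ \text{ when } q^{\sf v}={!U},$$

both immediate by induction on $p$. A second step is needed only in CbV, when a redex in function position contracts to a value. That step is $(\iota\,{!U})\,M\to U\,M$, and it has the same level.

**(T3)** *Let $A\in G_\tau$ and $A\to_kB$. Then $B\in G_\tau$, and either $|A|=|B|$ or $|A|\to_j|B|$ with $j\le k$. In the second case, a non-root step erases to a non-root step.*

There are three kinds of redex in $A$.

- Operator redexes are covered by (H).
- Contracting $(\lambda x.N)\,{!N'}$ or $(\lambda x.M)\,{!U}$ stays in the grammar and erases to a $\beta$-step. Indeed, the grammars are closed under these substitutions, erasure commutes with them, and $|U|$ is a value.
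- The step $(\iota\,{!U})\,M\to U\,M$ stays in the grammar and does not change the erasure.

Every application argument (CbN) or unapplied abstraction (CbV) of $|A|$ comes from a box of $A$, so $j\le k$. Finally, a proper $N$- or $M$-subterm of $A$ erases to a proper subterm of $|A|$.

**Theorem 7 (transfer).** *Assume (H). If the bang calculus has least-level factorization, then so does the source calculus, CbN or CbV. The same holds for least-level normalization, the property that a term with a normal form has no infinite least-level reduction.*

*Proof.* For factorization, we show by induction on $s$ that $t\to^*s$ implies $t\rightsquigarrow s$ in the source calculus.

By (T2), $t^\tau\to^*s^\tau$. Factorize this reduction. By (M) its least-level steps have nondecreasing levels, and its internal steps have positive level. So it consists of level-0 steps followed by non-root steps. By (T3), the same is true of its erasure, which is a reduction from $t$ to $s$.

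Writing $s=f(s_1,\dots,s_n)$, we obtain $t\to_0^*f(t_1,\dots,t_n)$ with $t_i\to^*s_i$. By induction and Lemma 1, $t\rightsquigarrow s$. By (P), this sorted reduction is factorized, as in the proof of the Main Theorem.

For normalization, let $t\to^*u$ with $u$ normal. By (T1) and (T2), $t^\tau$ reduces to the normal form $u^\tau$. By (T1), (T2) and (M), every least-level step of the source calculus translates to one or two least-level steps. An infinite least-level reduction from $t$ would therefore give one from $t^\tau$, contradicting normalization in the bang calculus. ∎

## References

- **[Ac]** B. Accattoli. An abstract factorization theorem for explicit substitutions. RTA 2012.
- **[AFG]** B. Accattoli, C. Faggian, G. Guerrieri. Factorization and normalization, essentially. APLAS 2019. arXiv:1908.11289.
- **[AGK]** V. Arrial, G. Guerrieri, D. Kesner. The benefits of diligence. 2024. arXiv:2404.12951.
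- **[BKRV]** A. Bucciarelli, D. Kesner, A. Ríos, A. Viso. The bang calculus revisited. FLOPS 2020. arXiv:2002.04011.
- **[EG]** T. Ehrhard, G. Guerrieri. The bang calculus: an untyped lambda-calculus generalizing call-by-name and call-by-value. PPDP 2016.
- **[EPU]** J. Espírito Santo, L. Pinto, T. Uustalu. Modal embeddings and calling paradigms. FSCD 2019.
- **[FG]** C. Faggian, G. Guerrieri. Factorization in call-by-name and call-by-value calculi via linear logic. FoSSaCS 2021. arXiv:2101.08364.
- **[GM]** G. Guerrieri, G. Manzonetto. The bang calculus and the two Girard's translations. Linearity-TLLA 2018.
- **[Ka]** R. Kashima. A proof of the standardization theorem in λ-calculus. Report C-145, Tokyo Institute of Technology, 2000.
- **[Lo]** R. Loader. Notes on simply typed lambda calculus. Report ECS-LFCS-98-381, University of Edinburgh, 1998.
- **[Mi]** G. Mitschke. The standardization theorem for λ-calculus. Z. Math. Logik Grundlagen Math. 25, 1979.
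- **[Ne]** M. H. A. Newman. On theories with a combinatorial definition of "equivalence". Ann. of Math. 43, 1942.
- **[Pl]** G. Plotkin. Call-by-name, call-by-value and the λ-calculus. Theoret. Comput. Sci. 1, 1975.
- **[Si]** A. Simpson. Reduction in a linear lambda-calculus with applications to operational semantics. RTA 2005.
- **[Ta]** M. Takahashi. Parallel reductions in λ-calculus. Inform. and Comput. 118, 1995.
- **[Te]** K. Terui. Light affine lambda calculus and polynomial time strong normalization. Arch. Math. Logic 46, 2007.
- **[Xi]** H. Xi. Upper bounds for standardizations and an application. J. Symbolic Logic 64, 1999.
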